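\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf The exact linearized dynamics and the sharp instability\\ of the Akhmediev multi-breathers}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Akhmediev breather and its $M$-mode generalization $AB_M$ describe the growth and decay of $M$ unstable modes of the constant background of the focusing NLS equation. Grinevich and Santini proved their linear instability for $M=N=1$, where $N$ is the number of unstable modes, by exhibiting two growing solutions. We solve the linearized equation completely. We give an explicit propagator, on the line and on the circle, for every solution obtained from the background by finitely many Darboux transformations. For all $M\le N$ we determine the norm of the periodic propagator between any two times, up to constants independent of the positions and appearance times of the breathers. For an excited mode, the times spent before and after its appearance enter the exponent with opposite signs. We construct a complete set of periodic solutions and show that there are exactly $2N$ exponentially growing directions, whatever $M$ is. We also determine the norm of the propagator on the line. Finally, we prove that every nonzero exponentially localized perturbation, taken with a small amplitude, destabilizes $AB_M$ nonlinearly, and we find the escape time up to $O(1)$.
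\end{abstract}

\section{Introduction}

The focusing Nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+u_{xx}+2(|u|^2-1)u=0
\end{equation}
is the basic model of modulation instability and of anomalous waves. A perturbation of the background $u=1$ with wave number $k\in(0,2)$ grows at the rate
\[
\sigma(k)=k\sqrt{4-k^2},
\]
whose maximum is $\sigma(\sqrt2)=2$. For a period $L$, the unstable wave numbers form the set $\N=(0,2)\cap\frac{2\pi}{L}\ZZ$, and we put $N=\#\N$.

Since \eqref{nls} is integrable \cite{ZS}, Darboux transformations generate exact solutions over the background. Among them are the Kuznetsov--Ma and Peregrine breathers, the higher order rogue waves \cite{GLL}, the Akhmediev breather (AB) \cite{AK}, and its $M$-mode version $AB_M$ \cite{IRS}. The last one has distinct wave numbers $k_1,\dots,k_M\in(0,2)$, rates $\sigma_j=\sigma(k_j)$, position parameters $X_j$ and appearance time parameters $T_j$. Small perturbations of a solution $u$ obey
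\begin{equation}\label{lin}
iw_t+w_{xx}+(4|u|^2-2)w+2u^2\bar w=0 .
\end{equation}
We denote by $\U(t,s)$ the propagator $w(s)\mapsto w(t)$.

Calini and Schober \cite{CS} found that $AB_M$ is linearly unstable if $M<N$, and argued that it is neutrally stable if $M=N$. Grinevich and Santini \cite{GS} disproved the second claim for $M=N=1$. They combined derivatives of squared eigenfunctions with respect to the spectral parameter into two periodic solutions of size $e^{\sigma_1|t|}$. They stated the extension to $M>1$ without proof and left the full squared eigenfunction decomposition to later work. A regular approach to the missing modes of the AB was the subject of the talk \cite{G}. Haragus and Pelinovsky \cite{HP} described the solutions of \eqref{lin} generated by the Lax pair for the AB and for the Kuznetsov--Ma breather, and left completeness open. For localized perturbations of the Peregrine breather, Bilman and Miller \cite{BM} obtained a squared eigenfunction representation and observed that it predicts the same sort of instability as for the background. Alejo, Fanelli and Mu\~noz \cite{AFM} deduced the orbital instability of the AB from its convergence to the background.

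To our knowledge, no sharp bound on $\U(t,s)$ was known, even for $M=N=1$. Our main result (Theorem \ref{thm:per}) is that, for $L$-periodic perturbations of any $AB_M$ with $k_j\in\N$, and for all $t,s\in\RR$,
\begin{equation}\label{main}
\|\U(t,s)\|\asymp 1+|t-s|+\sum_{j=1}^M e^{\sigma_j\left||t-T_j|-|s-T_j|\right|}
+\sum_{k\in\N\setminus\{k_1,\dots,k_M\}}e^{\sigma(k)|t-s|}.
\end{equation}
Norms are in $L^2$ unless indicated, and $\asymp$ means that the ratio of the two sides lies between two positive constants. In \eqref{main} these constants do not depend on $X_j,T_j$. The period $L$ need not be minimal, so subharmonic perturbations are included.

In \S2 we explain the form of \eqref{main}. In \S3 we construct $\U(t,s)$ for all Darboux transforms of the background, prove \eqref{main}, give the complete decomposition asked for in \cite{GS,HP} for all $M\le N$, and treat localized perturbations. In \S4 we pass to the nonlinear equation, and \S5 contains conclusions and open problems.

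Proving the completeness of squared eigenfunctions by contour integration is a classical idea; see \cite{Kaup} for decaying potentials, and \cite{Kr,CI} for completeness results in the periodic case. The idea that the missing periodic modes involve derivatives at both the double points and the branch points is due to \cite{GS}.

We use the zero-curvature representation $\psi_x=\mathsf X\psi$, $\psi_t=\mathsf V\psi$ of \eqref{nls}, where
\begin{equation}\label{lax}
\mathsf X=\begin{pmatrix}-i\lambda&iu\\ i\bar u&i\lambda\end{pmatrix},\qquad
\mathsf V=2\lambda\mathsf X+\begin{pmatrix}i(|u|^2-1)&-u_x\\ \bar u_x&-i(|u|^2-1)\end{pmatrix}.
\end{equation}
We parametrize the spectral curve of the background by $z\ne0$:
\[
\lambda=\tfrac12(z-z^{-1}),\qquad \xi=z+z^{-1},\qquad \omega=2\lambda\xi=z^2-z^{-2}.
\]
Then $\xi^2=4(\lambda^2+1)$ and $\omega^2=\xi^2(\xi^2-4)$. The involution $z\mapsto z^*:=-1/z$ preserves $\lambda$ and reverses $\xi,\omega$. The involution $z\mapsto1/z$ preserves $\xi$ and reverses $\lambda,\omega$. For $u=1$ the Lax pair has the solution
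\[
\psi_0(z)=(1,z)^Te^{i(\xi x+\omega t)/2}.
\]

\section{Two qualitative arguments for the growth law}

This section is only motivation and is not used in the proofs.

\smallskip\noindent
1) {\bf Duality argument.} The linearized flow preserves the symplectic form. Its solutions $\partial u/\partial X_j$ and $\partial u/\partial T_j$ decay exponentially as $|t|\to\infty$. Any solution having a nonzero pairing with one of them must therefore grow exponentially. This explains why saturation cannot give stability, but it yields no upper bound.

\smallskip\noindent
2) {\bf Time shift argument.} Long before $T_j$, adding a small multiple of the growing mode of wave number $k_j$ only changes $X_j$ and $T_j$. Such a perturbation is amplified until $T_j$ and then fades with the breather. The time spent after $T_j$ should thus undo the growth accumulated before $T_j$, as in \eqref{main}.

\section{Linear instability of the $AB_M$ solution}

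\subsection{Symmetries and Darboux transformations}

We complexify \eqref{lin}, replacing $(w,\bar w)^T$ by an arbitrary vector $W$:
\begin{equation}\label{clin}
\mathcal LW:=iW_t+JW_{xx}+QW=0,\qquad
Q=\begin{pmatrix}4|u|^2-2&2u^2\\-2\bar u^2&2-4|u|^2\end{pmatrix},
\end{equation}
where $J=\mathrm{diag}(1,-1)$. This does not change $\|\U(t,s)\|$. For a column $F$ let $F^\perp=(-F_2,F_1)$, and put
\[
\langle F,G\rangle=\int F^\perp G\,dx=\int\det[F,G]\,dx,
\]
the integral being over a period or over $\RR$. Since $\mathrm{tr}\,Q=0$, integration by parts shows that the pairing of two solutions is constant in time. Hence
\begin{equation}\label{sym}
\|\U(t,s)\|=\|\U(s,t)\|\ge1 .
\end{equation}

We use two classical facts; see \cite{MS,GS,HP}.

(a) If $\psi,\varphi$ solve the Lax pair with the same $\lambda$, then $\psi\circ\varphi:=(\psi_1\varphi_1,\psi_2\varphi_2)^T$ solves \eqref{clin}.

(b) Let $q\neq0$ solve the Lax pair at $\lambda=\nu\notin\RR$. Then $\tilde u=u+2(\bar\nu-\nu)q_1\bar q_2/|q|^2$ solves \eqref{nls}, and the matrix
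\[
(\lambda-\bar\nu)I+(\bar\nu-\nu)\,qq^\dagger/|q|^2
\]
maps solutions of the Lax pair of $u$ to solutions of the Lax pair of $\tilde u$.

We call $u$ a \emph{Darboux solution} if it is obtained from $u=1$ by $M$ steps (b), at points $\nu_1,\dots,\nu_M$ which may coincide. The product $D=\lambda^MI+D^{(1)}\lambda^{M-1}+\dots$ of the $M$ matrices satisfies
\[
u=1+2D^{(1)}_{12},\qquad \det D=R(\lambda):=\prod_{j=1}^M(\lambda-\nu_j)(\lambda-\bar\nu_j).
\]
The factors are built from orthogonal projections, so the coefficients of $D$ are bounded on $\RR^2$ by constants depending only on the $\nu_j$. So are all their derivatives, because $D_x=\mathsf XD-D\mathsf X_0$ and $D_t=\mathsf VD-D\mathsf V_0$, where the index $0$ refers to $u=1$. Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the $\nu_j$ and on $L$.

Define
\begin{gather*}
\chi(z)=D(\lambda)(1,z)^T,\qquad \psi(z)=\chi(z)e^{i(\xi x+\omega t)/2},\qquad P(z)=\chi(z)\circ\chi(z),\\
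Z(z)=\psi(z)\circ\psi(z)=P(z)e^{i\xi x+i\omega t},\qquad
Y(\lambda)=\psi(z)\circ\psi(z^*)=\chi(z)\circ\chi(z^*).
\end{gather*}
By (a), $Z$ and $Y$ solve \eqref{clin}. The vectors $\chi$ and $P$ are Laurent polynomials in $z$ with bounded coefficients, and $|P|\asymp|\chi|^2$. The components of $Y$ are $D_{a1}^2+2\lambda D_{a1}D_{a2}-D_{a2}^2$, $a=1,2$, so $Y$ is a polynomial in $\lambda$ of degree at most $2M$. From $\det D=R$ we get
\begin{equation}\label{wr}
\det[\chi(z),\chi(z^*)]=-\xi R(\lambda),
\end{equation}
and $|\chi(z)|\asymp1$ on compact subsets of $\{z\ne0:\ R(\lambda(z))\ne0\}$.

\subsection{Construction of the propagator}

Let $\Xi=\RR$ on the line. In the periodic case, where we assume that $D$ is $L$-periodic, let $\Xi=\frac{2\pi}L\ZZ$. To a matrix $A(\xi;x,y)$ we associate the operator
\[
\Op(A)F(x)=\frac1{2\pi}\int_\RR\int_\RR e^{i\xi(x-y)}A(\xi;x,y)F(y)\,dy\,d\xi .
\]
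In the periodic case $\frac1{2\pi}\int d\xi$ is replaced by $\frac1L\sum_{\xi\in\Xi}$, and $y$ runs over a period. The next lemma, an instance of Auerbach's argument, reduces our operator bounds to pointwise bounds.

\begin{lemma}\label{lem:op}
Let $\mathcal E,\mathcal E'$ be spaces of bounded continuous functions, of dimension at most $n$. If the entries of $A(\xi;\cdot,\cdot)$ belong to $\mathcal E\otimes\mathcal E'$ for all $\xi$, then
\[
\|\Op(A)\|\le4n^2\sup_{\xi\in\Xi}\sup_{x,y}|A(\xi;x,y)| .
\]
\end{lemma}

\begin{proof}
Take a basis $f_p$ of $\mathcal E$, and points $x_q$ at which $|\det(f_p(x_q))|$ is at least half of its supremum. Cramer's rule gives $\ell_q\in\mathcal E$ with $|\ell_q|\le2$ and $f=\sum f(x_q)\ell_q$ for all $f\in\mathcal E$. Doing the same for $\mathcal E'$, we get $A=\sum_{p,q}\ell_p(x)A(\xi;x_p,y_q)\ell'_q(y)$. Each term is a Fourier multiplier between two multiplications, and Plancherel's theorem applies.
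\end{proof}

Put
\begin{equation}\label{K}
\kappa(z)=e^{i\omega(t-s)}\,\frac{P(z;x,t)\,P(z^*;y,s)^\perp}{\omega\,R(\lambda)^2},\qquad
K(\xi)=\kappa(z)+\kappa(1/z).
\end{equation}
The matrix $K$ is meromorphic in $\xi$. It is regular at $\xi=\pm2$, where the simple poles of the two terms cancel. Its poles can only be $\xi=0$ and the finitely many $\xi(z)$ with $R(\lambda(z))=0$. Let $\Pi(\xi)$ be the sum of its principal parts, so that
\[
K^\circ=K-\Pi
\]
is entire in $\xi$. Lemma \ref{lem:op} applies to $K^\circ$, with $\mathcal E,\mathcal E'$ spanned by the components of the Laurent coefficients of $P$ at the times $t$ and $s$. The number $n$ depends only on $M$.

\begin{lemma}\label{lem:res}
For all $x,t,y,s$, the residues of $e^{i\xi(x-y)}K(\xi)$, or equivalently those of $e^{i\xi(x-y)}\Pi(\xi)$, add up to zero.
\end{lemma}

\begin{proof}
Write $\psi^*=\psi(z^*)$ and $Z^*=Z(z^*)$. In the products below the first factor is taken at $(x,t)$ and the second at $(y,s)$. Since $d\xi/\omega=2\,d\lambda/\xi^2$,
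\begin{equation}\label{form}
e^{i\xi(x-y)}\kappa(z)\,d\xi=\frac{2ZZ^{*\perp}}{\xi^2R^2}\,d\lambda .
\end{equation}
The required sum is the sum of the residues of this form in $z\ne0$. Grouping $z$ with $z^*$ instead of $1/z$, we see that it is also the sum of the residues, in the $\lambda$-plane, of
\begin{equation}\label{push}
2\,(ZZ^{*\perp}+Z^*Z^\perp)/(\xi^2R^2).
\end{equation}
The fundamental solution of the Lax pair normalized at $(y,s)$ is entire in $\lambda$. By \eqref{wr}, its entries are, up to sign, $(\psi_a\psi_b^*-\psi_a^*\psi_b)/(\xi R)$ with $a,b\in\{1,2\}$. Their squares
\[
(Z_aZ_b^*+Z_a^*Z_b-2Y_aY_b)/(\xi^2R^2)
\]
are therefore entire. So \eqref{push} has the same residues as $4YY^\perp/(\xi^2R^2)$. This function is rational and $O(\lambda^{-2})$ at infinity, so its residues add up to zero.
\end{proof}

\begin{theorem}\label{thm:prop}
For every Darboux solution, $\U(t,s)=\Op(K^\circ)$ on $L^2(\RR)$. If $D$ is $L$-periodic, the same formula holds on $L$-periodic functions.
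\end{theorem}

\begin{proof}
We have $\chi(z)=\lambda^M(O(1),\,z+O(1))^T$ as $z\to\infty$, and $\chi(z)=\lambda^M(1+O(z),\,O(z))^T$ as $z\to0$. Hence
\begin{equation}\label{inf}
e^{-i\omega(t-s)}\kappa(z)=
\begin{cases}\mathrm{diag}(0,1)+O(1/z),&z\to\infty,\\ \mathrm{diag}(1,0)+O(z),&z\to0.\end{cases}
\end{equation}
As $\omega$ is real for real $|\xi|\ge2$, the matrix $K^\circ$ is bounded on the real axis, and $\Op(K^\circ)$ is bounded. For $t=s$ the matrix $K$ is rational and tends to $I$ at infinity, so $K^\circ=I$.

It remains to show that $\Op(K^\circ)F$ solves \eqref{clin} when $F$ is a Schwartz function, or a smooth periodic one. For such $F$ we may differentiate under the integral, and $\mathcal L\Op(K^\circ)F=\Op(B)F$ with $B=e^{-i\xi x}\mathcal L(e^{i\xi x}K^\circ)$. The matrix $B$ is entire in $\xi$. Since $\mathcal L(e^{i\xi x}K)=0$, it equals the rational function $-e^{-i\xi x}\mathcal L(e^{i\xi x}\Pi)$. It is thus the polynomial part of that function. Writing $\Pi=\sum_{n\ge1}\Pi_n\xi^{-n}$ at infinity, we find
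\[
B=J\,(\xi\Pi_1+\Pi_2-2i\partial_x\Pi_1).
\]
Lemma \ref{lem:res} says that $\Pi_1+i(x-y)\Pi_2+O((x-y)^2)=0$. On the diagonal $y=x$ this gives $\Pi_1=0$, $\partial_x\Pi_1=-i\Pi_2$ and $\partial_y\Pi_1=i\Pi_2$. Therefore
\[
\Op(B)F=J\big[-i\partial_y(\Pi_1F)+\Pi_2F-2i(\partial_x\Pi_1)F\big]_{y=x}=J(1+1-2)\Pi_2F=0 .
\]
Since $Q$ is bounded, the Cauchy problem has a unique solution, and the theorem follows.
\end{proof}

\subsection{The amplification of periodic perturbations}

To obtain $AB_M$, write $k_j=2\cos\phi_j$ with $0<\phi_j<\pi/2$, and put $z_j=e^{-i\phi_j}$. At $z=\pm z_j$ we have $\xi=\pm k_j$ and $i\omega=\sigma_j$. In the $j$-th Darboux step take $\nu_j=\lambda(z_j)$ and the image, under the previous steps, of
\[
\psi_0(z_j)-e^{ik_jX_j+\sigma_jT_j}\,\psi_0(z_j^*),\qquad X_j,T_j\in\RR .
\]
For $M=1$ this gives the AB with its peak at time $T_1$. If all $k_j\in\N$, these vectors are periodic or antiperiodic, and $D$ is $L$-periodic. The zeros of $R$ are the $2M$ simple zeros $\lambda(\pm z_j)$, so the poles of $K$ lie at $0$ and $\pm k_j$.

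For $\zeta=\pm z_j$ we have
\begin{equation}\label{glue}
\psi(\zeta)=\gamma_\zeta\,\psi(\zeta^*),\qquad|\gamma_\zeta|=e^{\sigma_jT_j},
\end{equation}
with constant $\gamma_\zeta$. For $\zeta=z_j$ this holds by construction. For $\zeta=-z_j$ it follows by applying the map $q\mapsto(-\bar q_2,\bar q_1)^T$, which intertwines $D(\lambda)$ with $D(\bar\lambda)$ and sends $\psi_0(z)$ to $-\bar z\psi_0(-z)$ when $|z|=1$. Put
\[
a_j(t)=\min(1,e^{-\sigma_j(t-T_j)}),\qquad b_j(t)=\min(1,e^{\sigma_j(t-T_j)}).
\]

\begin{lemma}\label{lem:size}
For $z$ in a fixed small neighborhood of $\zeta=\pm z_j$,
\[
|\chi(z;x,t)|\asymp|z-\zeta|+a_j(t),\qquad|\chi(z^*;x,t)|\asymp|z-\zeta|+b_j(t).
\]
\end{lemma}

\begin{proof}
The right side of \eqref{wr} has a simple zero at $\zeta$. Differentiating \eqref{wr} there gives $|\chi(\zeta)|+|\chi(\zeta^*)|\asymp1$. By \eqref{glue}, $|\chi(\zeta)|=e^{-\sigma_j(t-T_j)}|\chi(\zeta^*)|$. This proves the lemma for $z=\zeta$. In general $\chi(z)=\chi(\zeta)+O(z-\zeta)$, while \eqref{wr} gives $|\chi(z)|\gtrsim|z-\zeta|$. Hence $|\chi(z)|\asymp|z-\zeta|+|\chi(\zeta)|$, and likewise for $z^*$.
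\end{proof}

Let $\tau=t-s\ge0$ and $\eta_j=\max(a_j(t),b_j(s))$. Considering the three positions of $T_j$ relative to $[s,t]$, we find
\begin{equation}\label{E}
a_j(t)b_j(s)\le e^{-\sigma_j\tau},\qquad
E_j:=e^{\sigma_j\tau}\eta_j^2=e^{\sigma_j\left||t-T_j|-|s-T_j|\right|}\ge1 .
\end{equation}
In particular $\tau\eta_j=\tau e^{-\sigma_j\tau/2}E_j^{1/2}\lesssim E_j$. The next lemma does not require periodicity.

\begin{lemma}\label{lem:laur}
All coefficients of the principal parts of $K$ are $O(1)$. Moreover $K^\circ(\pm k_j)=O(E_j)$, and
\begin{equation}\label{zero}
K^\circ(0)=\frac{2i\tau}{R(i)^2}\,Y(i;x,t)\,Y(i;y,s)^\perp+O\Big(1+\sum_jE_j\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\xi\mp k_j$, let $z$ be near $\pm z_j$, and abbreviate $a=a_j(t)$, $b=b_j(s)$. By Lemma \ref{lem:size}, the first three Taylor coefficients in $\delta$ of $P(z;x,t)$ are $O(a^2)$, $O(a)$, $O(1)$. Those of $P(z^*;y,s)$ are $O(b^2)$, $O(b)$, $O(1)$, and those of $e^{(i\omega-\sigma_j)\tau}$ are $1$, $O(\tau)$, $O(\tau+\tau^2)$. So the coefficients of $\delta^{-2},\delta^{-1},\delta^0$ in $\kappa(z)$ are bounded by $Ce^{\sigma_j\tau}$ times
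\[
a^2b^2,\qquad ab\,\eta_j+\tau a^2b^2,\qquad \eta_j^2+\tau ab\,\eta_j+\tau^2a^2b^2 .
\]
By \eqref{E} they are $O(1)$, $O(1)$ and $O(E_j)$. The same three coefficients of $\kappa(1/z)$ are $O((1+\tau)^2e^{-\sigma_j\tau})=O(1)$.

The point $\xi=0$ corresponds to $z=z^*=\lambda=\pm i$, where $P=Y$ and $\omega$ has a simple zero. The residue of $K$ there is $O(1)$, and the constant term is
\[
i\tau\sum_\pm R(\pm i)^{-2}\,Y(\pm i;x,t)Y(\pm i;y,s)^\perp+O(1).
\]
Expand $Y/R$ in partial fractions:
\begin{equation}\label{pf}
\frac{Y(\lambda)}{R(\lambda)}=Y_\infty+\sum_{R(p)=0}\frac{Y_p}{\lambda-p},\qquad Y_p=\frac{Y(p)}{R'(p)} .
\end{equation}
For $p=\lambda(\pm z_j)$, Lemma \ref{lem:size} gives $|Y_p(x,t')|\lesssim a_j(t')b_j(t')$, which is at most $\eta_j$ for both $t'=t$ and $t'=s$. Replacing $Y(-i)/R(-i)$ by $Y(i)/R(i)$ in the constant term thus costs $O(\tau\sum\eta_j)=O(\sum E_j)$.

Finally, at each pole $K^\circ$ differs from the constant term of $K$ by the values of the other principal parts, which are $O(1)$.
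\end{proof}

\begin{theorem}\label{thm:per}
Let $u$ be an $AB_M$ with $k_1,\dots,k_M\in\N$. Then \eqref{main} holds on $L$-periodic functions for all $t,s\in\RR$, with constants depending only on $L$ and the $k_j$.
\end{theorem}

\begin{proof}
By \eqref{sym} we may assume $\tau\ge0$. Write the right side of \eqref{main} as $\tau+E$.

\emph{Upper bound.} By Lemma \ref{lem:op} it suffices to bound $K^\circ$ on $\Xi$. Lemma \ref{lem:laur} does this at $0$ and $\pm k_j$, and shows that $\Pi=O(1)$ at the other points of $\Xi$. At those points $K=O(e^{\sigma(|\xi|)\tau})$ if $|\xi|<2$, and $K=O(1)$ if $|\xi|>2$, by \eqref{inf}. If $2\in\Xi$, l'H\^opital's rule gives $K(\pm2)=O(1+\tau)$.

\emph{Lower bound.} If $k=2\cos\phi\in\N$ is not excited, the periodic solution $Z(e^{-i\phi})$ has modulus $\asymp e^{\sigma(k)t}$. By Lemma \ref{lem:size}, $|Z(z_j)|\asymp e^{\sigma_jT_j}e^{-\sigma_j|t-T_j|}$. Together with \eqref{sym}, these solutions give $\|\U(t,s)\|\gtrsim E$. It now suffices to prove that $\|\U(t,s)\|\ge c\tau-CE$.

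If $2\notin\Xi$, the estimates above show that $\U(t,s)$ differs by $O(E)$ from the rank one operator given by the first term of \eqref{zero}. That operator has norm $\asymp\tau$, because $|Y(i)|\asymp|\chi(i)|^2\asymp1$. If $2\in\Xi$, then $\xi'(1)=0$ and $\omega'(1)=4$ give the periodic solution
\[
\partial_z\big(e^{-i\omega s}Z(z)\big)\big|_{z=1}=\big(4i\tau P(1)+P'(1)\big)e^{2ix}.
\]
Its norm is $O(1)$ at time $s$ and at least $c\tau-C$ at time $t$.
\end{proof}

\subsection{A complete set of periodic symmetries}

In this subsection the constants may depend on $X_j,T_j$. We first record the behavior of $\chi$ for large $t$, which holds without periodicity.

\begin{lemma}\label{lem:lim}
Let $\sigma_{\min}=\min\sigma_j$ and $u_+=\prod z_j^{-2}$. As $t\to+\infty$, uniformly in $x$, we have $u=u_++O(e^{-\sigma_{\min}t})$ and, coefficientwise,
\[
\chi(z)=\chi^+(z)+O(e^{-\sigma_{\min}t}),\qquad
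\chi^+(z)=(2z)^{-M}\prod_{j=1}^M(z^2-z_j^2)\begin{pmatrix}u_+\\z\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The functions $z^M\chi_1$ and $z^{M-1}\chi_2$ are polynomials of degree at most $2M$. The first has constant term $(-2)^{-M}$, and the second has leading coefficient $2^{-M}$. Both are $O(e^{-\sigma_{\min}t})$ at the $2M$ points $\pm z_j$, so interpolation gives the formula for $\chi$. The coefficient of $z^{2M}$ in $z^M\chi_1$ is $2^{-M}u$.
\end{proof}

Now let $k_1,\dots,k_M\in\N$. Let $\Lambda$ be the set of zeros of $\xi^2R$, that is, of the points $\nu=\lambda(\zeta)$ with $\zeta\in\{\pm i,\pm z_1,\dots,\pm z_M\}$. The first relation in \eqref{glue} also holds at $\zeta=\pm i$, with $\gamma_\zeta=1$. For $z$ near $\zeta$ put
\[
\Delta=\gamma_\zeta^{-1}Z(z)-\gamma_\zeta Z(z^*),\qquad H_\nu(\lambda)=\frac{2\Delta}{\sin\xi L}.
\]
Since $\Delta$ vanishes at $\zeta$, the function $H_\nu$ is holomorphic in $\lambda$ near $\nu$. For $\nu=\pm i$ this uses its invariance under $z\mapsto z^*$. Let $p$ run over $\infty$ and the zeros of $R$, put $e_\infty=1$ and $e_p=1/(\lambda-p)$, and define
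\begin{equation}\label{S}
S_p(x,t)=\sum_{\nu\in\Lambda}\Res_{\lambda=\nu}\frac{e_p(\lambda)\,H_\nu(\lambda;x,t)}{4(\lambda^2+1)R(\lambda)} .
\end{equation}
For finite $p$, these play the role, for general $M$, of the two solutions found in \cite{GS}.

\begin{theorem}\label{thm:exp}
The $S_p$, and the $Y_p$ of \eqref{pf}, are $L$-periodic solutions of \eqref{clin}. As $|t|\to\infty$, $\|S_\infty\|=O(|t|)$ and $\|S_p\|\asymp e^{\sigma_j|t|}$ for $p=\lambda(\pm z_j)$. Every $L$-periodic $L^2$ solution has the expansion
\begin{equation}\label{exp}
W=\sum_{z}\frac{\langle Z(z^*),W\rangle}{L\,\omega R(\lambda)^2}\,Z(z)
+\sum_p\Big(\langle Y_p,W\rangle S_p-\langle S_p,W\rangle Y_p\Big).
\end{equation}
The first sum runs over all $z$ with $\xi(z)\in\Xi\setminus\{0,\pm k_1,\dots,\pm k_M\}$, ordered by $|\xi|$, and converges in $L^2$. If $2\in\Xi$, its terms $z=\pm1$ are to be read as $\frac1L\int e^{\pm2i(x-y)}K(\pm2)W(y,s)\,dy$.
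\end{theorem}

\begin{proof}
\emph{Periodicity.} The $Y_p$ are combinations of the coefficients of the periodic solution $Y$. The $S_p$ are combinations of $z$-derivatives of $Z$, so they are solutions. Put $\delta=z-\zeta$, $\gamma=\gamma_\zeta$ and $\Theta=\gamma^{-1}Z+\gamma Z^*$. By \eqref{glue},
\begin{equation}\label{theta}
\Delta=O(\delta),\qquad\Theta-2Y=\gamma^{-1}(\psi-\gamma\psi^*)\circ(\psi-\gamma\psi^*)=O(\delta^2).
\end{equation}
Since $\Delta(x+L)=\Delta(x)\cos\xi L+i\Theta(x)\sin\xi L$, we obtain $H_\nu(x+L)-H_\nu(x)=4iY+O(\delta^2)$. At each $\nu$ we have $e_p/(\xi^2R)=O(\delta^{-2})$. So $S_p(x+L)-S_p(x)$ is the sum of all residues of $4ie_pY/(\xi^2R)$. This sum is zero, because the function is rational and $O(\lambda^{-2})$ at infinity.

\emph{Growth.} Let $0\le x\le L$. A simple pole in \eqref{S} contributes a multiple of $\partial_z\Delta(\zeta)$, which is $O(1+|t|)$: this is clear for $\zeta=\pm i$ and follows from Lemma \ref{lem:size} for the other $\zeta$. The only double pole is $\nu=p$. It contributes in addition a nonzero multiple of $\partial_z^2\Delta(\zeta)$. As $t\to+\infty$ we have $\chi(\zeta)=O(e^{-\sigma_jt})$, so
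\[
\partial_z^2\Delta(\zeta)=2\gamma^{-1}e^{\pm ik_jx+\sigma_jt}\,\chi'(\zeta)\circ\chi'(\zeta)+O(t).
\]
The derivative of \eqref{wr} shows that $|\chi'(\zeta)|\asymp1$ for large $t$. For $t\to-\infty$ exchange $\zeta$ and $\zeta^*$.

\emph{Expansion.} In Theorem \ref{thm:prop} integrate over $x-L<y<x$. The function
\[
c(\xi)=\tfrac12\cot\frac{\xi L}2=\frac i2+\frac i{e^{i\xi L}-1}
\]
has residue $1/L$ at each point of $\Xi$. The residues of $c(\xi)e^{i\xi(x-y)}\Pi(\xi)$ add up to zero. For the term $i/2$ this is Lemma \ref{lem:res}. For the other term it is Jordan's lemma on the circles $|\xi|=(2n+1)\pi/L$. The partial sums also converge in $L^2(dy)$, since $\Pi=\Pi_1/\xi+O(\xi^{-2})$. Hence the kernel of $\U(t,s)$ is the sum of the residues of $c(\xi)e^{i\xi(x-y)}K(\xi)$.

The points of $\Xi$ other than $0,\pm k_j$ give the first sum in \eqref{exp}. It converges in $L^2$ by the representation in the proof of Lemma \ref{lem:op}. By \eqref{form}, and in the notation of Lemma \ref{lem:res}, the points $0,\pm k_j$ give
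\[
\sum_{\nu\in\Lambda}\Res_{\lambda=\nu}\ \cot\frac{\xi L}2\ \frac{ZZ^{*\perp}-Z^*Z^\perp}{\xi^2R^2}.
\]
Here $\xi^2R^2$ vanishes exactly to second order in $\delta$, and $\cot(\xi L/2)=2/\sin\xi L+O(\delta)$. By \eqref{theta},
\[
ZZ^{*\perp}-Z^*Z^\perp=\tfrac12(\Delta\Theta^\perp-\Theta\Delta^\perp)=\Delta Y^\perp-Y\Delta^\perp+O(\delta^3).
\]
So the residues are those of $(H_\nu Y^\perp-YH_\nu^\perp)/(\xi^2R^2)$. By \eqref{pf} and \eqref{S}, they add up to $\sum_p(S_pY_p^\perp-Y_pS_p^\perp)$. This is the kernel of the second sum in \eqref{exp}.
\end{proof}

Put $\alpha(z)=\langle Z(z^*),W\rangle$. Let $\mathcal G$ be the set of the $2N$ points $\zeta=\pm e^{-i\phi}$ with $0<\phi<\pi/2$ and $2\cos\phi\in\N$, and write $\sigma_\zeta=\sigma(2\cos\phi)$.

\begin{corollary}\label{cor}
For every $L$-periodic solution and all $t\ge0$,
\[
\sum_{\zeta\in\mathcal G}|\alpha(\zeta)|e^{\sigma_\zeta t}\lesssim\|W(t)\|\lesssim
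\sum_{\zeta\in\mathcal G}|\alpha(\zeta)|e^{\sigma_\zeta t}+(1+t)\|W(0)\| .
\]
For every $M\le N$, the solutions of \eqref{lin} that do not grow exponentially as $t\to+\infty$ form a closed subspace of real codimension exactly $2N$.
\end{corollary}

\begin{proof}
The lower bound follows from the conservation of $\alpha(\zeta)$ and from $|Z(\zeta^*)|\lesssim e^{-\sigma_\zeta t}$. For the upper bound use \eqref{exp} with $s=0$. The terms with $|\xi|\ge2$ add up to $O(1+t)\|W(0)\|$, by Lemma \ref{lem:op}. The only terms that grow faster than linearly are the unexcited $Z(\zeta)$, $\zeta\in\mathcal G$, and the $S_p$ with $p=\lambda(\zeta)$, $\zeta=\pm z_j$. In both cases the coefficient is a multiple of $\alpha(\zeta)$; in the second case this is because $Y(p)=\gamma_\zeta Z(\zeta^*)$.

By Lemma \ref{lem:lim}, $e^{\sigma_\zeta t}Z(\zeta^*)$ tends to a nonzero constant vector times $e^{-i\xi(\zeta)x}$, and the $\xi(\zeta)$ are distinct. So the $2N$ functionals $\alpha(\zeta)$ are independent. Their common kernel is the complexification of the subspace in the statement.
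\end{proof}

\subsection{Localized perturbations}

We now work on the line, where the $k_j$ need not be commensurate.

\begin{theorem}\label{thm:line}
The following hold on $L^2(\RR)$ for all $t,s$, with constants depending only on the $\nu_j$.

(i) If $u$ is a Darboux solution and $|\im\omega|<2$ at the zeros of $R$, then $\|\U(t,s)\|\asymp e^{2|t-s|}$.

(ii) If $u$ is an $AB_M$ and $k_j=\sqrt2$ for some $j$, then
\[
\|\U(t,s)\|\asymp\frac{e^{2|t-s|}}{1+|t-s|}+e^{2\left||t-T_j|-|s-T_j|\right|}.
\]
\end{theorem}

Since $\omega^2=16\lambda^2(\lambda^2+1)$, case (i) applies whenever all $\nu_j$ are imaginary and different from $\pm i/\sqrt2$. It covers every $AB_M$ not in (ii), the Kuznetsov--Ma breathers ($|\nu_1|>1$), the rogue waves of all orders ($\nu_j=i$), and their nonlinear superpositions.

\begin{proof}
Let $\tau=t-s\ge0$. For real $\xi(z)$ and a nonzero $\vartheta\in C_c^\infty(\RR)$, we have $\|\mathcal L(\vartheta(\epsilon x)Z)\|=O(\epsilon^{1/2})$ on $[s,t]$, while $\|\vartheta(\epsilon\,\cdot)\|=c\epsilon^{-1/2}$. Letting $\epsilon\to0$ in Duhamel's formula gives
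\begin{equation}\label{cut}
\|\U(t,s)\|\ge\inf_x|Z(z;x,t)|\big/\sup_x|Z(z;x,s)| .
\end{equation}
By \eqref{sym}, we may also exchange $t$ and $s$ on the right.

(i) The lower bound is \eqref{cut} with $z=e^{-i\pi/4}$, where $i\omega=2$ and hence $R\ne0$. For the upper bound, surround $\pm2$ and the poles of $K$ by small disjoint discs on which $|\im\omega|\le2-c$. On their boundaries $K=O(e^{(2-c)\tau})$. By Cauchy's formula the same bound holds for $\Pi$ outside the discs. By the maximum principle it holds for $K^\circ$ inside them. On the rest of the real axis $K=O(e^{|\im\omega|\tau})=O(e^{2\tau})$, and Lemma \ref{lem:op} applies.

(ii) The argument just given and Lemma \ref{lem:laur} show that, for any $AB_M$,
\begin{equation}\label{away}
K^\circ=O(e^{(2-c)\tau})\quad\text{for real $\xi$ outside a fixed neighborhood of }\pm\sqrt2 .
\end{equation}
Let $\delta=\xi\mp\sqrt2$ be complex with $c_0/(1+\tau)\le|\delta|\le c_0$, where $c_0$ is small, and let $z$ be near $\pm z_j$. With $a=a_j(t)$ and $b=b_j(s)$, \eqref{E} gives $ab/|\delta|\lesssim e^{-\tau}\le\eta_j$. By Lemma \ref{lem:size},
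\[
|\kappa(z)|\lesssim|e^{i\omega\tau}|\,\frac{(|\delta|+a)^2(|\delta|+b)^2}{|\delta|^2}\lesssim|e^{i\omega\tau}|\,(|\delta|^2+\eta_j^2).
\]
Moreover $\kappa(1/z)$ and $\Pi$ are $O((1+\tau)^2)$, and $i\omega=2-2\delta^2+O(\delta^3)$. Hence $|K^\circ|\lesssim e^{2\tau}/(1+\tau)+E_j$, both for real $\delta$ in this range and on the circle $|\delta|=c_0/(1+\tau)$. The maximum principle extends the estimate inside the circle, and Lemma \ref{lem:op} gives the upper bound.

For the lower bound take $|z|=1$ with $|z-z_j|=\rho:=c_0(1+\tau)^{-1/2}$, so that $e^{i\omega\tau}\asymp e^{2\tau}$. If $s\le T_j$, then \eqref{cut} and Lemma \ref{lem:size} give $\|\U\|\gtrsim e^{2\tau}(\rho+a)^2$. If $t\ge T_j$, the same argument for $z^*$, with $t$ and $s$ exchanged, gives $\|\U\|\gtrsim e^{2\tau}(\rho+b)^2$. If only the first condition holds then $a=1$, and if only the second holds then $b=1$. In all cases $\|\U\|\gtrsim e^{2\tau}(\rho+\eta_j)^2$.
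\end{proof}

In contrast with Corollary \ref{cor}, no exponentially localized perturbation avoids the fastest rate.

\begin{theorem}\label{thm:loc}
Let $u$ be an $AB_M$, and let $w$ solve \eqref{lin} with $0\ne w(0)\in H^1(\RR)$ and $e^{h|x|}w(0)\in L^2$ for some $h>0$. Let $m\ge0$ be the smaller of the orders of vanishing of $\alpha$ at $\pm e^{-i\pi/4}$. Then $m<\infty$ and, for some $C>0$,
\[
\|w(t)\|\sim C\,e^{2t}\,t^{-(2m+1)/4},\qquad t\to+\infty .
\]
\end{theorem}

\begin{proof}
Let $s=0$ and $F=W(0)$. The function $\alpha$ is holomorphic on $\{z:|\im\xi(z)|<h\}$. This set is connected, being a double cover of a strip branched at $\pm2$. Suppose that $\alpha\equiv0$, and take $t=0$, so that $K=I+\Pi$. By \eqref{K},
\[
\int e^{-i\xi y}\big(I+\Pi(\xi;x,y)\big)F(y)\,dy=0,\qquad\im\xi=h/2 .
\]
We invert the Fourier transform along this line, which lies above all poles of $\Pi$. For all $x,x'$ we obtain
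\[
F(x')=i\int_{x'}^\infty\Big(\sum\Res_\xi e^{i\xi(x'-y)}\Pi(\xi;x,y)\Big)F(y)\,dy .
\]
For $x'=x$, Lemma \ref{lem:res} gives $F(x)=0$, a contradiction. So $m<\infty$.

Let $\mathcal B$ be the union of two small discs centered at $\pm\sqrt2$, and for $\xi\in\mathcal B$ let $z$ be the root near $\pm e^{-i\pi/4}$. Define $\kappa^+$ by replacing $P(z;x,t)$ with $P^+=\chi^+\circ\chi^+$ in \eqref{K}. The vector $P^+/(\omega R^2)$ is holomorphic and nonzero in $\mathcal B$, also when some $k_j=\sqrt2$. If the discs are small enough, Lemmas \ref{lem:laur} and \ref{lem:lim} give $K^\circ-\kappa^+=O(e^{(2-c)t})$ on $\partial\mathcal B$, and hence in $\mathcal B$. By \eqref{away} and Lemma \ref{lem:op}, with the constant functions added to $\mathcal E$,
\[
W(t)=\frac1{2\pi}\int_{\RR\cap\mathcal B}e^{i\xi x+\sigma(|\xi|)t}\,\frac{P^+(z)\,\alpha(z)}{\omega R^2}\,d\xi+O_{L^2}(e^{(2-c)t}).
\]
The maximum of $\sigma$ is nondegenerate, so Plancherel's theorem and Laplace's method give $\|W(t)\|^2\sim C'e^{4t}t^{-m-1/2}$.
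\end{proof}

\section{Nonlinear instability of the $AB_M$ solution}

The upper and lower bounds of \S3 have the same exponential rate. The standard bootstrap from linear to nonlinear instability (see, e.g., \cite{GuS}) therefore gives sharp escape times. In this section the constants may depend on $u$ and $w$. Let $u$ be an $AB_M$, and let $w$ solve \eqref{lin} with $w(0)\in H^1$. We consider two cases.

\smallskip\noindent
{\bf Periodic case.} All $k_j\in\N$, $w$ is $L$-periodic, and $\alpha(\zeta)\ne0$ for some $\zeta\in\mathcal G$ with $\sigma_\zeta=\sigma_*:=\max_\N\sigma$. This holds for an open dense set of data. Put $g(t)=e^{\sigma_*t}$.

\smallskip\noindent
{\bf Localized case.} The function $w$ is any solution as in Theorem \ref{thm:loc}. Put $\sigma_*=2$ and $g(t)=e^{2t}(2m+1+t)^{-(2m+1)/4}$.

\begin{theorem}\label{thm:nl}
In both cases there are $C,d_0>0$ with the following property. Let $0<d\le d_0$, let $\varepsilon>0$ be sufficiently small, and define $t_\varepsilon$ by $\varepsilon g(t_\varepsilon)=d$. Then the solution $u_\varepsilon$ of \eqref{nls} with initial value $u(0)+\varepsilon w(0)$ exists on $[0,t_\varepsilon]$ and satisfies there
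\begin{equation}\label{nl}
\|u_\varepsilon-u-\varepsilon w\|_{H^1}\le C(\varepsilon g(t))^2,\qquad\|u_\varepsilon-u\|\asymp\varepsilon g(t).
\end{equation}
Moreover,
\[
\inf_{\beta,x_0\in\RR}\|u_\varepsilon(t_\varepsilon)-e^{i\beta}u(\cdot+x_0,t_\varepsilon)\|\ge d/C .
\]
Thus $AB_M$ is orbitally unstable. For fixed $d$, the escape times in the two cases are
\[
t_\varepsilon=\frac1{\sigma_*}\log\frac1\varepsilon+O(1),\qquad
t_\varepsilon=\frac12\log\frac1\varepsilon+\frac{2m+1}8\log\log\frac1\varepsilon+O(1).
\]
\end{theorem}

\begin{proof}
By \S3, $\|\U(t,s)\|\lesssim e^{\sigma_*(t-s)}$ and $\|w(t)\|\asymp g(t)$ for $t\ge s\ge0$. Also $g'/g\ge\frac78\sigma_*$. For any $H^1$ solution $f$ of \eqref{lin}, the time derivative of
\[
\int\Big(|f_x|^2-(4|u|^2-2)|f|^2-2\,\mathrm{Re}(\bar u^2f^2)\Big)dx
\]
is $O(\|f\|^2)$, because $u$ and $u_t$ are bounded. Hence
\[
\|f(t)\|_{H^1}^2\lesssim\|f(s)\|_{H^1}^2+\|f(t)\|^2+\int_s^t\|f(r)\|^2dr,
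\]
and the bounds on $\U$ and $w$ hold in $H^1$ as well. Let $\|w(t)\|_{H^1}\le C_0g(t)$.

The difference $v=u_\varepsilon-u$ solves \eqref{lin} with a source whose $H^1$ norm is $O(\|v\|_{H^1}^2)$ when $\|v\|_{H^1}\le1$. Since $H^1$ is an algebra, $v$ exists as long as its $H^1$ norm stays bounded. While $t\le t_\varepsilon$ and $\|v\|_{H^1}\le2C_0\varepsilon g$, Duhamel's formula gives
\[
\|v(t)-\varepsilon w(t)\|_{H^1}\lesssim\int_0^te^{\sigma_*(t-r)}(\varepsilon g(r))^2dr\lesssim(\varepsilon g(t))^2\le d\,\varepsilon g(t).
\]
For small $d_0$ this improves the assumed bound. By continuity, \eqref{nl} holds on $[0,t_\varepsilon]$.

In the localized case, $e^{i\beta}u(\cdot+x_0,t)-u(\cdot,t)$ is quasi-periodic in $x$, so it is either zero or not in $L^2$. The distance from the orbit is then $\|v(t_\varepsilon)\|\asymp d$.

In the periodic case, let $\tilde w$ be $w$ minus its mean. By Lemma \ref{lem:lim}, $e^{\sigma_*t}Z(\zeta^*)$ tends to a function of mean zero, so
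\[
|\alpha(\zeta)|e^{\sigma_*t}\le C\|\tilde w(t)\|+o(1)\|w(t)\| .
\]
Hence $\|\tilde w(t)\|\gtrsim g(t)$ for large $t$. Since $u(t_\varepsilon)$ tends to a constant as $\varepsilon\to0$, the distance from the orbit is at least $cd-Cd^2-o(1)$.
\end{proof}

\section{Conclusions, open problems, and remarks}

We have obtained the following results.

\smallskip\noindent
1) The NLS equation linearized about any Darboux solution is solved by one explicit formula, on the line and, when $D$ is periodic, on the circle (Theorem \ref{thm:prop}).

\smallskip\noindent
2) For every $AB_M$ the norm of the propagator is known up to constants, for all pairs of times (Theorems \ref{thm:per} and \ref{thm:line}).

\smallskip\noindent
3) The periodic squared eigenfunctions become complete after adding the $2M+1$ solutions \eqref{S}. Exciting a mode changes neither the number of growing directions nor their rates (Theorem \ref{thm:exp} and Corollary \ref{cor}).

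\smallskip\noindent
4) Every $AB_M$ is nonlinearly unstable, with explicit escape times, in all exponentially localized directions and, when it is periodic, in generic periodic directions (Theorem \ref{thm:nl}).

\smallskip
Three questions remain open. For moving breathers with $|\im\omega|\ge2$ at a zero of $R$, Theorem \ref{thm:prop} holds, but we have not determined the norm of $\U$. We have not tracked the constants in \eqref{main} as $L,M\to\infty$. In the periodic case, Theorem \ref{thm:nl} does not cover the data that miss all the fastest modes.

We end with two consequences of \eqref{main}. First, comparison with the case $M=0$ shows that $AB_M$ never amplifies perturbations more than the background does, up to a constant factor. This is compatible with the shorter recurrence times found in \cite{GS}, which measure a different, nonlinear quantity. Second, saturation does have a stabilizing effect, though a transient one. If $M=N$ and all $T_j=T$, then for $r\ge0$
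\[
\|\U(T,T-r)\|\asymp e^{\sigma_*r},\qquad\|\U(T+r,T-r)\|\asymp1+r,
\]
where $\sigma_*=\max_\N\sigma$. Over the second interval the background amplifies by $e^{2\sigma_*r}$, while the saturated breather cancels the whole exponential growth.

\end{document}
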